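\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\GG}{\mathscr G}
\newcommand{\KK}{\mathscr K}
\newcommand{\XX}{\mathscr X}
\newcommand{\WW}{\mathscr W}
\newcommand{\CC}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
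\DeclareMathOperator{\sHom}{\mathscr{H}\!\mathit{om}}

\begin{document}

\title[Degenerations of Gushel--Mukai fourfolds]{Degenerations of Gushel--Mukai fourfolds carry no unramified cohomology obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning and von Bothmer showed that Gushel--Mukai fourfolds have no tame degenerations as conic bundles. We remove the tameness hypothesis. We then treat all one-parameter degenerations in characteristic zero, of any birational model, and prove that none of them carries an unramified class, in any positive degree, to which the specialization method applies.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

The ground field is $\C$. We write $R=\C[[t]]$ and $K=\C((t))$.

\begin{definition}
A \emph{Gushel--Mukai (GM) fourfold} is a smooth fourfold cut out on $\Gr(2,5)\subset\P^9$ by a hyperplane and a quadric.
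\end{definition}

Benedetti, Manivel and Perrin \cite{BMP} proved that a very general GM fourfold is irrational. As far as we know, its stable rationality is undecided. The usual way to disprove stable rationality is the specialization method of Voisin \cite{Voi}, Colliot-Th\'el\`ene--Pirutka \cite{CTP} and Schreieder \cite{Sch}. One looks for a degeneration with a nonzero unramified class that is compatible with the singularities of the special fiber.

B\"ohning and von Bothmer \cite{BB} examined this approach using the birational models of GM fourfolds as conic bundles over $\P^3$. Guided by the Brauer group formula of \cite{ABBP}, they introduced \emph{admissible degenerations}, recalled in Definition \ref{dAdm}. Such a degeneration is \emph{tame} if a certain contact quartic is a $16$-nodal Kummer surface. Their main theorem excludes tame degenerations. For the remaining admissible ones they report an unsuccessful computer search, and they mention degenerations of the ambient bundle and of other birational models as further possibilities. Our first result settles the admissible case.

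\begin{theorem}\label{tAdm}
GM fourfolds have no admissible degenerations.
\end{theorem}

Our main result covers the other possibilities as well.

\begin{definition}
A \emph{degeneration of GM fourfolds} is a flat projective scheme $\XX$ over $R$ whose geometric generic fiber is integral and stably birational to a GM fourfold. Its special fiber is denoted by $X_0$.
\end{definition}

Nothing is assumed about $X_0$. A flat projective family over a smooth curve, with very general fiber stably birational to a GM fourfold, gives such a degeneration at each point of the curve.

\begin{theorem}\label{tMain}
Let $\XX$ be a degeneration of GM fourfolds, $Y$ an irreducible component of $X_0$ of multiplicity one, and $\varpi\colon\tilde Y\to Y$ a resolution. Let $\alpha\in H^i_{\nr}(\C(Y)/\C,\Z/m)$ with $i,m\ge1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $Y=X_0$, and $\varpi_*\colon\CH_0(\tilde Y_F)\to\CH_0(Y_F)$ is an isomorphism for every field $F\supset\C$.
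\item[(b)] $\varpi$ is an isomorphism over a nonempty subset $Y^\circ\subset Y$ which is open in $X_0$, and $\alpha$ restricts to zero at every scheme-theoretic point of $\tilde Y\setminus Y^\circ$.
\end{enumerate}
Then $\alpha=0$.
\end{theorem}

Condition (a) is that of \cite{CTP}, and (b) is that of \cite{Sch}. In particular, the criterion \cite[Thm.~1.2]{BB} never applies to GM fourfolds, whatever family of vector bundles is used. We deduce Theorem \ref{tMain} from a statement about zero-cycles.

\begin{theorem}\label{tDom}
Let $\XX$ and $Y$ be as in Theorem \ref{tMain}, let $F=\C(Y)$, and let $\delta\in X_0(F)$ be the generic point of $Y$. There are a smooth projective variety $Z$, a morphism $f\colon Z\to X_0$ and a point $z\in Z(F)$ such that:
\begin{enumerate}
\item[(a)] $\delta=f(z)$ in $\CH_0(X_{0,F})$;
\item[(b)] $Z$ is rational, or birational to a normal fourfold cut out on $\Gr(2,5)$ by a hyperplane and a quadric;
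\item[(c)] $H^i_{\nr}(\C(Z)/\C,\Z/m)=0$ for all $i,m\ge1$.
\end{enumerate}
\end{theorem}

The proof compares $\XX$ with a second model of its generic fiber, obtained by semistable reduction of the Lagrangian subspace attached to a GM fourfold. With one exception, the new special fiber is locally of the form $uv=g$ over the residue field of each point, and zero-cycles can be moved out of such singularities. The exception is the Lagrangian whose Eisenbud--Popescu--Walter sextic is a triple quadric. There we use the conic bundle.

We rely on O'Grady's classification of degenerate Lagrangians \cite{OG12,OG16} and on the work of Debarre and Kuznetsov \cite{DK}. The idea of comparing two models comes from the specialization theorems for birational types \cite{KT,NS}. Appendix \ref{aCycles} is a variant of the specialization of $R$-equivalence \cite{Kol}.

We do not decide whether a very general GM fourfold is stably rational. Theorem \ref{tMain} says nothing about special fibers of positive characteristic, or about obstructions other than unramified classes on a component of $X_0$.

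\section{Admissible degenerations as conic bundles over $\P^3$}\label{sAdm}

A \emph{GM vector bundle} is the cokernel $\EE$ of a nowhere vanishing section of $\OO(1)\oplus\Omega^1(2)$ on $\P^3$. A \emph{del Pezzo cubic symmetroid} is a cubic surface with singularities $4A_1$, $2A_1+A_3$ or $A_1+A_5$.

\begin{definition}[\cite{BB}]\label{dAdm}
An \emph{admissible degeneration} is a nowhere zero symmetric map $\varphi\colon\EE^\vee\to\EE$, for a GM vector bundle $\EE$, with the following properties. Its discriminant $\Delta$ is a union of two del Pezzo cubic symmetroids $\Delta_1,\Delta_2$, each smooth along their intersection. The set $T$ where $\varphi$ has rank $1$ is finite.
\end{definition}

Of the smoothness condition we use only the consequence $\Delta_1\ne\Delta_2$. The two linear factors of $\varphi$ define an \'etale double cover of $\Delta_i\setminus T$. Let $\pi_i\colon S_i\to\Delta_i$ be its normal completion, with involution $\iota$, and write $\pi_{i*}\OO=\OO\oplus\eta_i$. Either $S_i$ is two copies of $\Delta_i$, or it is a del Pezzo surface of degree $6$ with rational double points. Riemann--Roch gives $\chi(\OO_{\Delta_i}(-3))=10$, and $\chi(\OO_{S_i}(-3))=19$ in the second case. Hence
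\begin{equation}\label{eEta}
\chi(\eta_i(-3))=10\ \text{ if $S_i$ is disconnected},\qquad \chi(\eta_i(-3))=9\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lChi}
There is a line bundle $L$ on $S_1$ with $\iota^*L\simeq L^{-1}$ and
\[
\chi(S_1,L(-3))=8+\chi(\eta_2(-3)).
\]
\end{lemma}

\begin{proof}
The Euler sequence gives $\chi(\EE(k))=5\chi(\OO(k+1))-\chi(\OO(k+2))-\chi(\OO(k))$. Thus $\chi(\EE(-3))=0$, $\chi(\EE(-6))=-9$ and $\chi(\EE^\vee(-3))=-\chi(\EE(-1))=-1$. With $\GG=(\operatorname{coker}\varphi)(-3)$ we get
\[
\chi(\GG)=1,\qquad \chi(\EE(-3)|_{\Delta_1})=9.
\]
The sheaf $\GG$ is Cohen--Macaulay, and $\GG\simeq\sHom(\GG,\OO_\Delta)$ by symmetry of $\varphi$. On $\Delta_i\setminus T$ it restricts to the line bundle $\eta_i$ of order at most two. Let $\GG_1$ be $\GG|_{\Delta_1}$ modulo torsion. The kernel of $\GG\to\GG_1$ is
\[
\sHom(\OO_{\Delta_2},\GG)=\sHom(\GG|_{\Delta_2},\OO_{\Delta_2}(-3))=\eta_2(-3).
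\]
So $\chi(\GG_1)=1-\chi(\eta_2(-3))$.

Multiplication $\P(\EE)\times_{\P^3}\P(\EE)\to\P(\Sym^2\EE)$ is finite, $\varphi$ is nowhere zero, and $S_1$ is normal. Therefore the two factors of $\varphi$ extend to line subbundles $L$ and $\iota^*L$ of $\pi_1^*\EE$ on all of $S_1$. Their product is trivialized by $\varphi$. They are independent outside a finite set, so $\pi_1^*\EE/(L\oplus\iota^*L)$ is torsion-free. Pushing forward and taking invariants gives an exact sequence
\[
0\to\pi_{1*}L\to\EE|_{\Delta_1}\to\GG_1(3)\to0.
\]
Indeed, the quotient is torsion-free and agrees with $\operatorname{coker}\varphi|_{\Delta_1}$ outside $T$. Hence $\chi(L(-3))=9-\chi(\GG_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tAdm}]
Suppose first that one cover is disconnected, say $S_1$. Then $L=(N,N^{-1})$ for a line bundle $N$ on $\Delta_1$, and $\chi(L(-3))=20+N^2$. By Lemma \ref{lChi} and \eqref{eEta}, $N^2\in\{-2,-3\}$.

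The root system of exceptional curves of $\Delta_1$ contains four mutually orthogonal roots. All such quadruples in $E_6$ are conjugate up to signs. In a standard basis $\ell,e_1,\dots,e_6$ we may therefore take them to be $e_1-e_2$, $e_3-e_4$, $e_5-e_6$ and $2\ell-\sum e_i$. Since $N$ is orthogonal to them,
\[
N=d\ell-a(e_1+e_2)-b(e_3+e_4)-c(e_5+e_6),\qquad d=a+b+c.
\]
Then $N^2\equiv d^2-2d\equiv0$ or $3\pmod4$, a contradiction.

Suppose now that both covers are connected. As $L$ is anti-invariant, $L\cdot K_{S_1}=0$ and $\chi(L(-3))=19+L^2/2$. So $L^2=-4$. On the minimal resolution of $S_1$ the orthogonal complement of the canonical class is the root lattice $A_1\oplus A_2$. Its vectors of square $-4$ are the sums $r+s$ of one root from each summand. No root is orthogonal to such a sum, so $S_1$ is smooth. Hence $\Delta_1=S_1/\iota$ has only nodes, and is of type $4A_1$. The Picard numbers of $S_1$ and $\Delta_1$ are $4$ and $3$, so the anti-invariant lattice has rank one. But $\iota$ preserves each summand and negates $L=r+s$, so it negates both $r$ and $s$. This is a contradiction.
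\end{proof}

\section{Lagrangian subspaces and models with split double points}\label{sModels}

Let $V$ be a six-dimensional vector space. The wedge product is a symplectic form on $\Lambda^3V$. For $0\neq v\in V$ put $\FF_v=v\wedge\Lambda^2V$. For a Lagrangian $A\subset\Lambda^3V$ put
\[
\Theta_A=\{W\in\Gr(3,V):\Lambda^3W\subset A\},\qquad Y_A=\{v\in\P(V):A\cap\FF_v\ne0\}.
\]
The degeneracy scheme $Y_A$ is a sextic or all of $\P(V)$. For the dual Lagrangian $A^\perp\subset\Lambda^3V^\vee$, the scheme $Y_{A^\perp}$ consists of the hyperplanes $V_5$ with $A\cap\Lambda^3V_5\ne0$, and $\Theta_{A^\perp}\simeq\Theta_A$.

Near $v$, the equation of $Y_A$ is the determinant of a quadratic form on $A\cap\FF_v$ vanishing at $v$. The linear part of this form is a system of quadrics whose base locus consists of the decomposable vectors \cite[\S1.3]{OG12}. So $v$ is a smooth point of the sextic exactly when $A\cap\FF_v$ is spanned by one indecomposable vector. Outside the planes $\P(W)$, $W\in\Theta_A$, the locus where $\dim A\cap\FF_v\ge2$ has codimension at least two in $\P(V)$. It follows that $Y_A$ is a sextic if $\dim\Theta_A\le2$, and is reduced if $\dim\Theta_A\le1$.

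Write $V=V_5\oplus\C e$, and let $H\subset\Lambda^2V_5$ be the annihilator of $A\cap\Lambda^3V_5$. There is a unique symmetric form $q$ on $H$ with
\begin{equation}\label{eGraph}
A=\{e\wedge x+y:\ x\in H,\ y\in\Lambda^3V_5,\ y\wedge x'=q(x,x')\text{ for all }x'\in H\}.
\end{equation}
Changing $e$ by an element of $V_5$ adds a Pl\"ucker quadric to $q$. If $A\cap\Lambda^3V_5$ is a line $\C\omega$, put
\[
M=\Gr(2,V_5)\cap\P(H),\qquad X_{A,V_5}=M\cap\{q=0\}.
\]
The fivefold $M$ is smooth if $\omega$ is indecomposable. If $\omega$ spans $\Lambda^3W_0$, then $M$ is singular exactly along the plane $\Gr(2,W_0)$.

\begin{theorem}[{\cite[Thm.~3.16, Cor.~4.16, Thms.~4.20 and B.2]{DK}}]\label{tDK}
Every GM fourfold is of the form $X_{A,V_5}$ with $\Theta_A=\emptyset$. Fix such an $A$. Then $Y_A$ is an integral sextic whose singular locus is a surface. The varieties attached to the smooth points of $Y_{A^\perp}$, and those attached to $A^\perp$ and the smooth points of $Y_A$, are GM fourfolds, all birational to each other.
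\end{theorem}

We apply this over $\bar K$, which is isomorphic to $\C$.

\begin{remark}\label{rConic}
Suppose that $A\cap\Lambda^3V_5$ is zero, or is spanned by $\omega$ with $v\wedge\omega\ne0$. By \eqref{eGraph}, the map $e\wedge x+y\mapsto x$ identifies $A\cap\FF_v$ with the kernel of $q$ on $(v\wedge V_5)\cap H$. These spaces form a vector bundle of rank $4$ or $3$ with determinant $\OO(-3)$. In the second case, let $\Theta_A=\emptyset$ and let $V_4\subset V_5$ be a hyperplane with $\P(V_4)\not\subset Y_A$. Then $U\mapsto U\cap V_4$ makes $X_{A,V_5}$ birational to the resulting conic bundle over $\P(V_4)$. This is the conic bundle of \cite{BB}.
\end{remark}

Three kinds of Lagrangians need special attention.
\begin{itemize}
\item Let $V=\Lambda^2U_4$ with $\dim U_4=4$. The planes $\P(u\wedge U_4)$ form one ruling of the Pl\"ucker quadric $G=\{\mathrm{Pf}=0\}$ and span a Lagrangian $A_+\simeq\Sym^2U_4$. One has $Y_{A_+}=3G$, and $A_+\cap\FF_v=\Sym^2\ell$ for $v=\Lambda^2\ell\in G$.
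\item Let $\Sigma=\{\kappa=0\}\subset\P(U_4)$ be a smooth quadric. The planes with $u\in\Sigma$ span a hyperplane of $A_+$. The Lagrangians containing this hyperplane form a pencil $\Pi$.
\item Let $V=\Sym^2U_3$ with $\dim U_3=3$. The planes $\P(l\cdot U_3)$ span a Lagrangian $A_k\simeq\Sym^3U_3$, with $\Theta_{A_k}=\P(U_3)$.
\end{itemize}
Call $A$ \emph{polystable} if it is semistable for $\mathrm{SL}(V)$ and its orbit is closed in the semistable locus.

\begin{theorem}[O'Grady {\cite[\S\S2.3, 4.3, 4.4, 5.2]{OG16}}, based on \cite{OG12}]\label{tOG}
A Lagrangian with $\Theta_A=\emptyset$ is stable. A polystable Lagrangian with $\dim\Theta_A\ge2$ is projectively equivalent to $A_k$, to $A_k^\perp$, or to a member of $\Pi$.
\end{theorem}

\begin{lemma}\label{lHyperplane}
Let $A$ be polystable and not equivalent to $A_+$. Then $\dim\Theta_A\le2$, and each two-dimensional component of $\Theta_A$ is a flag variety, homogeneous under the stabilizer of $A$. After possibly replacing $A$ by $A^\perp$, there is a hyperplane $V_5$ with $A\cap\Lambda^3V_5=\C\omega$, where either
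\begin{enumerate}
\item[(i)] $\omega$ is indecomposable, or
\item[(ii)] $A$ is equivalent to $A_k$, and $\omega$ spans $\Lambda^3W_0$ for some $W_0\in\Theta_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim\Theta_A\le1$, take a smooth point of the reduced sextic $Y_{A^\perp}$.

Let $A\in\Pi\setminus\{A_+\}$. The group $\mathrm{SO}(\kappa)$ fixes every member of $\Pi$. The equation of $Y_A$ varies linearly along $\Pi$, and is divisible by $\mathrm{Pf}^2$ because $\dim A\cap\FF_v\ge2$ on $G$. At $v=\Lambda^2\ell$, the local form on $\Sym^2\ell$ is $\mathrm{Pf}\cdot D+c\,(\kappa|_\ell)^2$ to first order. Here $c$ is a parameter on $\Pi$ vanishing at $A_+$, and $D$ is the nondegenerate form vanishing on squares. The coefficient of $c\,\mathrm{Pf}^2$ in its determinant is a nonzero multiple of the discriminant of $\kappa|_\ell$, which is nonzero for general $\ell$. Hence $Y_A=2G+G_A$ for a quadric $G_A\ne G$. Being $\mathrm{SO}(\kappa)$-invariant, $G_A$ has rank $3$ or $6$.

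The planes in $\Theta_A$ lie in the singular locus of $Y_A$, and meet each other. No plane of the second ruling of $G$ meets all planes with $u\in\Sigma$. So $\Theta_A$ consists of $\Sigma$ and at most one more point. The isomorphism $V\simeq V^\vee$ given by $\mathrm{Pf}$ makes duality act on $\Pi$, fixing $A_+$. So $Y_{A^\perp}$ also has a reduced component, and (i) holds.

Finally let $A=A_k$. Take $V_5=\ker b$ for a symmetric bilinear form $b$ on $U_3$ with radical $\C l_0$. The subspace $A\cap\Lambda^3V_5$ of $\Sym^3U_3$ contains $l_0^3$. It is stable under the transvections with center $l_0$, since they preserve $b$. If it were larger than $\C l_0^3$, it would therefore contain some $l_0^2l$ with $l\notin\C l_0$. This vector is tangent to the family of planes $(l_0+\varepsilon l)U_3$. It lies in $\Lambda^3V_5$ only if $l\cdot U_3\subset V_5$, which is false. So (ii) holds.
\end{proof}

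\begin{definition}
A scheme-theoretic singular point $p$ of a hypersurface in a smooth variety is a \emph{split double point} if the Hessian at $p$ contains a hyperbolic plane over the residue field of $p$.
\end{definition}

\begin{proposition}\label{pSplit}
For $A$ and $V_5$ as in Lemma \ref{lHyperplane}, $X=X_{A,V_5}$ is a normal fourfold, and all its singular points are split double points. If $X$ is singular, it has a singular point at which $M$ is smooth.
\end{proposition}

\begin{proof}
\emph{Step 1. Singularities on the smooth locus of $M$.} Let $x=\Lambda^2U$ be a smooth point of $M$, so $\omega\notin x\wedge V_5$. The conormal space of $M$ in $\P(H)$ at $x$ is $x\wedge V_5$. Thus $x$ is a singular point of $X$ if and only if $q(x,\cdot)=v\wedge x\wedge\cdot$ on $H$ for some $v\in V_5$, which is then unique modulo $U$. By \eqref{eGraph} this says that $W=\C(e+v)\oplus U$ lies in $\Theta_A$.

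So $W\mapsto W\cap V_5$ is a bijection from $\Theta^\circ$ to these singular points. Here $\Theta^\circ=\Theta_A$ in case (i). In case (ii) $\Theta^\circ=\Theta_A\setminus\{W_0\}$, since distinct planes of $\Theta_{A_k}$ meet in a single point. As the characteristic is zero, the bijection preserves residue fields.

Replace $e$ by $e+v$, so that $q(x,\cdot)=0$. The Hessian of $X$ in $M$ is then the form induced by $q$ on $\hat T/\C x$, where $\hat T=(U\wedge V_5)\cap H$. We have $\Lambda^2W\wedge V=e\wedge U\wedge V_5\oplus x\wedge V_5$. By \eqref{eGraph}, its intersection with $A$ projects isomorphically onto the kernel of $q|_{\hat T}$. So the Hessian has rank $5-k(W)$, where
\[
k(W)=\dim\bigl(A\cap(\Lambda^2W\wedge V)\bigr)-1.
\]

\emph{Step 2. Consequences of polystability.} Choose a Hermitian metric on $V$ for which a Pl\"ucker vector $a$ of $A$ has minimal norm in its orbit, which is closed. Let $\lambda$ be the one-parameter subgroup with weight $1$ on $W$ and $-1$ on its orthogonal complement. The weights on $\Lambda^3V$ are $3,1,-1,-3$. The corresponding graded pieces of $A$ have dimensions $1,k,9-k,0$, with $k=k(W)$. So the lowest weight occurring in $a$ is $2k-6$, and semistability gives $k\le3$.

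If $k=3$, the weight zero component of $a$ is a limit of translates of $a$. Its norm is at least that of $a$, so it equals $a$. Then $\lambda$ lies in the identity component $\Gamma$ of the stabilizer of $A$, which is reductive. The parabolic subgroup of $\Gamma$ defined by $\lambda$ fixes $W$, so $\Gamma\cdot W$ is a flag variety. There are finitely many conjugacy classes of cocharacters of $\Gamma$ with the given weights on $V$. Hence the locus $k=3$ is a finite union of such flag varieties.

\emph{Step 3. Splitting.} Let $p\in\Theta^\circ$. If $k\le2$ at $p$ and the closure of $p$ has dimension at most one, the Hessian has rank at least three and splits off a hyperbolic plane by Tsen's theorem. Otherwise, by Step 2 and Lemma \ref{lHyperplane}, $p$ lies on a flag variety $\Phi\subset\Theta_A$ along which $k$ is constant. This constant is $2$ or $3$, since directions tangent to the singular locus lie in the kernel of the Hessian. Now $\Phi\cap\Theta^\circ$ is a flag variety or $\P^2$ minus a point. It is simply connected and has trivial Brauer group. For $k=3$ the two linear factors of the Hessian define an \'etale double cover of it, which is trivial. For $k=2$ the Hessian defines a smooth conic bundle over it, which is Zariski locally trivial. In both cases $p$ is split.

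\emph{Step 4. The singular plane in case (ii).} Let $x=\Lambda^2U\in X$ with $U\subset W_0$, and choose $y$ with $e\wedge x+y\in A$. Extend $q$ to $\Lambda^2V_5$. If the differential of $q$ on $\Gr(2,V_5)$ vanished at $x$, then $y\in x\wedge V_5$. This would give a second plane of $\Theta_A$ containing $U$, which is impossible. So $\Gr(2,V_5)\cap\{q=0\}$ is smooth at $x$, and $X$ is cut out in it by $\omega$.

On the Grassmannian, the Hessian of $\omega$ at $x$ is the determinant on $\mathrm{Hom}(U,V_5/W_0)$. This is a sum of two hyperbolic planes. Its restriction to any hyperplane of the tangent space still contains a hyperbolic plane.

We have shown that the singular locus has dimension at most two. So $X$ is a connected complete intersection fourfold in $\Gr(2,V_5)$, and it is normal. The last assertion follows from Step 1.
\end{proof}

\begin{proposition}\label{pModel}
Consider a GM fourfold over $\bar K$. After replacing $t$ by a root of $t$, one of the following holds.
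\begin{enumerate}
\item[(I)] It is birational to the geometric generic fiber of a flat projective $R$-scheme $\XX'$, with smooth generic fiber and with special fiber as in Proposition \ref{pSplit}. Locally $\XX'$ is a hypersurface in a smooth $R$-scheme.
\item[(II)] Its Lagrangian is defined over $R$ in a suitable basis, and reduces to $A_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Lagrangian $A$ is stable. By semistable reduction in invariant theory \cite[Prop.~2.1]{Sha}, after a finite extension and a change of basis it has a polystable limit $A_0$. Suppose that $A_0$ is not equivalent to $A_+$. By Theorem \ref{tDK} we may dualize, and so choose a hyperplane for $A_0$ as in Lemma \ref{lHyperplane}.

Since $Y_{A_0^\perp}$ is a hypersurface, the dual sextic is flat over $R$. After a further extension the chosen hyperplane lifts to an $R$-point of it. Then $A\cap\Lambda^3V_5$ has dimension one in both fibers, and \eqref{eGraph} defines $\XX'$ over $R$. Now apply Theorem \ref{tDK} and the proof of Proposition \ref{pSplit}.
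\end{proof}

\section{Unramified cohomology of the special fibers}\label{sUnram}

\begin{proposition}\label{pVanish}
Let $X$ be as in Proposition \ref{pSplit}. Then $H^i_{\nr}(\C(X)/\C,\Z/m)=0$ for all $i,m\ge1$.
\end{proposition}

\begin{proof}
The singularities of $X$ have the form $uv=g$ with $g\neq0$, so they are canonical, and $-K_X$ is ample. By \cite{Zha}, a resolution $Z$ of $X$ is rationally connected. This settles $i=1$. The groups with $i>4$ vanish by cohomological dimension.

\emph{Degrees $2$ and $3$, for $X$ smooth.} The Lefschetz theorem gives $\Br(X)=0$. The integral Hodge conjecture holds for $X$ in codimension two \cite[Cor.~1.2]{Per}. By \cite[Thm.~1.1]{CTV} this means that $H^3_{\nr}$ vanishes with coefficients in $\mathbb Q/\Z$, hence also in $\Z/m$.

\emph{Degrees $2$ and $3$, for $X$ singular.} Choose a singular point $x=\Lambda^2U$ at which $M$ is smooth, and arrange $q(x,\cdot)=0$. We project from $x$; for nodal GM varieties compare \cite{GRZ}. The hyperplanes $V_4\subset V_5$ containing $U$ form a plane $\P^2$. Outside at most one point of this plane, the spaces
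\[
\WW_{V_4}=(\Lambda^2V_4\cap H)/\C x
\]
form a rank four subbundle $\WW$ of the trivial bundle with fiber $H/\C x$. We have $\det\WW=\OO(-3)$, and $q$ induces an $\OO$-valued form on $\WW$.

A subspace $U'$ transverse to $U$ determines $V_4=U+U'$. For general $V_4$, projection from $x$ identifies the set of such $U'$ in $M\cap\Gr(2,V_4)$ with the complement of a plane in $\P(\WW_{V_4})$. These planes sweep out $\P(T_xM)$, where $q$ is the nonzero Hessian. So $q$ does not vanish on the general one. Hence $X$ is birational to the quadric $\{q=0\}\subset\P(\WW)$ over $k=\C(\P^2)$.

Let $r$ be the generic rank of $q$ on $\WW$. If $r\le2$, then $Z$ is birational to the product of $\P^2$ and a rationally connected surface, so it is rational. Let $r\ge3$. Then $Z$ is stably birational to a quadric bundle over $\P^2$ with smooth generic fiber of positive dimension, and $H^3_{\nr}=0$ by \cite[Cor.~8.2]{CTV}. Moreover, every element of $\Br(Z)$ comes from some $\beta\in\Br(k)$ \cite[\S7.2]{CTS}. Note that a nonzero element of $\Br(k)$ ramifies along a curve of degree at least three, since the complement of a line or a conic has trivial Brauer group.

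Suppose $r=4$. Let $C$ be the reduced curve, possibly empty, along which $q$ has rank at most two. The discriminant is a sextic divisible by the square of the equation of $C$, so $\deg C\le3$. Over the generic point of any curve not in $C$ the fiber is geometrically integral. Thus a class $\beta$ which becomes unramified on $Z$ is unramified outside $C$. If $\beta\ne0$, then $\deg C=3$ and the discriminant is a square. So $\Br(Z)=0$ unless the discriminant is a square. In that case $Z$ is stably birational to a conic over $k$, whose class $\theta$ dies on $Z$ and is therefore unramified outside $C$.

Suppose $r=3$. The radical of $q$ is a line bundle $\OO(-n)$ inside the trivial bundle. The spaces $\WW_{V_4}$ have no common nonzero vector, so $n\ge1$. Again $Z$ is stably birational to a conic over $k$, with class $\theta$, and its discriminant has degree $6-2n\le4$.

In both remaining cases $\theta$ ramifies along a curve of degree at most four. If $\beta$ becomes unramified on the conic bundle, its residue along each curve is zero or equal to that of $\theta$ \cite[\S11.3]{CTS}. So the ramification curves of $\beta$ and $\beta+\theta$ have no common component, and their degrees add up to at most four. One of the two classes is therefore zero, and $\Br(Z)=0$.

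\emph{Degree $4$.} By Remark \ref{rConic} and the description above, $Z$ is birational to a smooth conic $C$ over the function field $k$ of a threefold. In the singular case one uses a pencil of plane sections of the quadric. The norm map $\bigoplus_{c\in C}K_2(k(c))\to K_2(k)$ has cokernel killed by $2$. By \cite[Thm.~2.1]{OVV} this cokernel embeds in $K_4(k)/2=H^4(k,\Z/2)=0$. The Hochschild--Serre spectral sequence gives
\[
H^4(C,\Z/m)\simeq H^2(k,\Z/m)\simeq K_2(k)/m.
\]
Thus $H^4(C,\Z/m)$ is generated by classes supported at closed points, and maps to zero in $H^4(k(C),\Z/m)$. Every unramified class lies in the image of this map.
\end{proof}

\section{Arbitrary degenerations}\label{sProof}

We use Appendix \ref{aCycles}. It attaches a zero-cycle class $P(s)$ to a rational map $P\colon S\dashrightarrow\XX$ and any regular point $s$ of $S$, and it defines pullbacks of such maps. The symbol $\spe$ denotes specialization of zero-cycles.

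Let $\XX,Y,F,\delta$ be as in Theorem \ref{tDom}. Replacing $t$ by a root does not change $X_0$, and we do so freely.

\begin{lemma}\label{lStart}
Let $X'$ be a smooth $K$-variety stably birational to $\XX_K$. There are a rational map $P\colon X'\dashrightarrow\XX$ and a point $x\in X'(F((t)))$ with $\spe P(x)=\delta$.
\end{lemma}

\begin{proof}
As $\XX$ is smooth over $R$ at $\delta$, this point lifts to $\xi\in\XX(F[[t]])$. The local ring of $\XX$ at $\delta$ is a discrete valuation ring, so the generic point of $\xi$ maps to that of $\XX$. There are rational maps $h\colon\XX_K\dashrightarrow X'\times\P^n$ and $g\colon X'\times\P^n\dashrightarrow\XX_K$ whose composite is defined and is the identity. Write $h(\xi)=(x,w)$, and let $P$ be the pullback of $g$ to $X'\times\{w_0\}$ for a $K$-point $w_0$. By Lemma \ref{lValues}, $P(x)=g(x,w_0)=g(x,w)=\xi$.
\end{proof}

It now suffices to find $Z$ satisfying (b) and (c) of Theorem \ref{tDom}, a rational map $P_Z\colon Z\dashrightarrow X_0$ and a point $z\in Z(F)$ with $\delta=P_Z(z)$. Blowing up $Z$ then turns $P_Z$ into a morphism. We follow the two cases of Proposition \ref{pModel}.

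\begin{proof}[Proof of Theorem \ref{tDom} in case \textup{(I)}]
Apply Lemma \ref{lStart} to $X'=\XX'_K$, and let $\bar x\in X'_0(F)$ be the reduction of $x$. Let $Z\to X'_0$ be a resolution which is an isomorphism over the smooth locus. It satisfies (b), and (c) by Proposition \ref{pVanish}. Let $P_Z$ be the pullback of $P$ to the smooth locus of $X'_0$, viewed as a rational map on $Z$.

If $\bar x$ is a smooth point, then $\delta=P(\bar x)=P_Z(\bar x)$. Otherwise it lies over a split double point. By the Morse lemma with parameters, the completed local ring of $\XX'\otimes_RF[[t]]$ at $\bar x$ is
\[
F[[u,v,y_1,y_2,y_3,t]]/(uv-g(y,t)),\qquad g\ne0.
\]
The generic point of the $u$-axis is a smooth point $a\in X'_0(F((s)))$. Lemma \ref{lNode} gives $\delta=\spe P_Z(a)=P_Z(z)$, where $z\in Z(F)$ is the limit of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tDom} in case \textup{(II)}]
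\emph{Step 1. Extending the Brauer class.} Choose a general $V_4\subset V$ defined over $\C$. Then $Q=G\cap\P(V_4)$ is a smooth quadric, and $\Delta=Y_A\cap\P(V_4)_K$ is a geometrically normal sextic surface. Put $B=\P(V_4)_K\setminus\Delta$. The line of hyperplanes containing $V_4$ meets $Y_{A^\perp}$ in smooth points. By Theorem \ref{tDK} and Remark \ref{rConic}, any of these points gives a smooth conic bundle $X'\to B$ birational to our GM fourfold. Apply Lemma \ref{lStart} to this $X'$.

Choose also $V_5\supset V_4$ over $\C$ with $A_+\cap\Lambda^3V_5=0$. Remark \ref{rConic} gives a quadratic form $q$ of rank four over $\P(V_4)_R$. Its discriminant $\bar\Delta$ has fibers $\Delta$ and $3Q$. The even Clifford algebra of $q\perp\langle1\rangle$ is an Azumaya algebra on $\P(V_4)_R\setminus\bar\Delta$. Let $\theta$ be its class.

The residues along $\Delta$ of $\theta$ and of $X'$ are the discriminants of the nondegenerate parts of the two forms. Outside a finite subset of $\Delta$ these are \'etale double covers. By Remark \ref{rConic}, both correspond to the line bundle $\KK^{-1}(-3)$, where $\KK_v=A\cap\FF_v$. Over $\bar K$ the units on this open set are constant, so the two covers agree. Since $\Br(\P^3_{\bar K})=0$, after a finite extension $\theta|_B$ is the class of $X'$.

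Let $S$ be an integral excellent scheme over $\P(V_4)_R$ such that the preimage $S^\circ$ of $B$ is regular and nonempty, and $\theta$ vanishes on $S^\circ$. The pullback of $X'$ to $S^\circ$ is Zariski locally trivial. Pulling $P$ back along a local section gives $P_S\colon S\dashrightarrow\XX$. By Lemma \ref{lValues}(a),(b), its values do not depend on the section. Hence
\begin{equation}\label{eDescend}
P_S(y)=P(x')\quad\text{whenever $y$ and $x'$ lie over the same point of $B$}.
\end{equation}

\emph{Step 2. Points reducing outside $Q$.} Take for $S$ the Severi--Brauer scheme $\PP$ of our Azumaya algebra. It is smooth over $R$. Since $Q$ is smooth and simply connected, $\Br(\P^3\setminus Q)=0$, and the special fiber $\PP_0$ is rational. Let $Z$ be a smooth compactification of $\PP_0$, and let $P_Z$ be the pullback of $P_{\PP}$.

Let $F'\supset\C$ be any field, and let $x'\in X'(F'((t)))$ have image in $\P^3$ reducing outside $Q$. As $\theta$ vanishes at this image, it lifts to $\PP(F'[[t]])$. By \eqref{eDescend},
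\begin{equation}\label{eOutside}
\spe P(x')\in P_Z(Z(F')).
\end{equation}
So we may assume that the image of $x$ reduces to a point $p\in Q(F)$.

\emph{Step 3. A local model along $Q$.} Let $\hat\OO=F[[\lambda,z_1,z_2,t]]$ be the completed local ring of $\P^3_{F[[t]]}$ at $p$, with $\lambda$ an equation of $Q$. The form $q$ has rank one along $Q$. So over $\hat\OO$ we can write
\[
q=N\perp\langle c\rangle,\qquad N=\lambda D+tN',
\]
with $c$ a unit and $N$ ternary. The form $D$ is nondegenerate, because $\bar\Delta$ reduces to $3Q$.

Along $Q$, the rank one quotient of $q$ defines an \'etale double cover, which is trivial. So $c$ is a square in $\hat\OO$. The form $D$ is the normal derivative of $q$ on its kernel, and so defines a smooth conic bundle over $Q$. Since $\Br(Q)=0$, the conic $D(p)=0$ has an $F$-point.

It follows that $\theta$ pulls back to the class of the conic bundle $\CC=\{N=0\}\subset\P^2_{\hat\OO}$. Its special fiber is the union of $C_1=\{\lambda=0\}$ and $C_2=\{D=0\}$. The scheme $\CC$ is integral and normal, since this fiber is reduced and $\Delta$ has isolated singularities. Step 1 gives $P_{\CC}$. The image of $x$ lifts to a section $y\in\CC(F[[t]])$, with $\spe P_{\CC}(y)=\delta$. Its reduction $\bar y$ lies in the plane $\P^2_F\subset C_1$ over $p$.

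Choose an $F$-point $w$ on the conic $D(p)=0$, taking $w=\bar y$ if $\bar y$ lies on it. At $w$ the scheme $\CC$ has the form $uv=g$, where $u\equiv\lambda$ and $v\equiv D$ modulo $t$. We have $g\ne0$ by normality. Let $a\in C_2(F((s)))$ and $b\in C_1(F((s)))$ be the generic points of the two axes. We claim that
\[
\delta=\spe P_{\CC}(a).
\]
If $w=\bar y$, this is Lemma \ref{lNode}. Otherwise $\bar y$ is a regular point of $\CC$. Let $P_1$ be the pullback of $P_{\CC}$, viewed as a rational map on the regular scheme $C_1$. It is constant on $\P^2(F)$. Lemmas \ref{lValues} and \ref{lNode} give
\[
\delta=P_1(\bar y)=P_1(w)=\spe P_1(b)=\spe P_{\CC}(b)=\spe P_{\CC}(a).
\]

At $a$ we have $\lambda\ne0$, so the conic $N=0$ is smooth there. By Hensel's lemma, $a$ lifts to a point of $\CC$ over $F((s))[[t]]$, whose image in $\P^3$ reduces outside $Q$. The generic point of that image lifts to $X'$, because $\theta$ vanishes there. By \eqref{eDescend} and \eqref{eOutside}, $P_{\CC}(a)=P_Z(z')$ for some $z'\in Z(F((s)))$. Letting $s$ tend to $0$ gives $\delta=P_Z(z)$ with $z\in Z(F)$. As $Z$ is rational, this completes the proof.
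\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Take $Z,f,z$ from Theorem \ref{tDom}. We use the pairing between unramified classes and zero-cycles on a smooth projective variety, which is compatible with correspondences \cite{Mer}. On $\tilde Y_F$ it satisfies $\langle\alpha,\delta\rangle=\alpha\in H^i(F,\Z/m)$.

In case (a), the generic point of the graph of $f$ lifts to a class in $\CH_0(\tilde Y_{\C(Z)})$. Let $\Gamma$ be a cycle on $Z\times\tilde Y$ extending it. Then $\varpi_*\Gamma$ and the graph of $f$ differ, up to rational equivalence, by a cycle supported over a proper closed subset of $Z$. Such a cycle acts as zero on $\CH_0(Z_F)$, by the moving lemma. So $\varpi_*\Gamma_*z=\delta$, and therefore $\Gamma_*z=\delta$ on $\tilde Y_F$. Since $Z$ has no unramified cohomology in positive degree,
\[
\alpha=\langle\alpha,\Gamma_*z\rangle=\langle\Gamma^*\alpha,z\rangle=0.
\]

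In case (b), $\alpha$ pairs to zero with all zero-cycles on $(\tilde Y\setminus Y^\circ)_F$. If $f(Z)$ misses $Y^\circ$, then $\delta$ vanishes in $\CH_0(Y^\circ_F)$, and $\alpha=0$ by localization. Otherwise, after blowing up $Z$, the map $f$ lifts to $\tilde f\colon Z\to\tilde Y$. Then $\delta-\tilde f(z)$ vanishes in $\CH_0(Y^\circ_F)$, and $\alpha=\langle\tilde f^*\alpha,z\rangle=0$.
\end{proof}

\appendix

\section{Zero-cycles attached to rational maps}\label{aCycles}

Let $\XX$ be a projective $R$-scheme. All schemes below are excellent $R$-schemes, and all maps are over $R$.

\begin{lemma}\label{lValues}
Let $S$ be regular and integral, and let $P\colon S\dashrightarrow\XX$ be a rational map. For every field-valued point $s\in S(F)$ there is a class $P(s)\in\CH_0(\XX\otimes_RF)$, equal to the image of $s$ wherever $P$ is defined, with the following properties.
\begin{enumerate}
\item[(a)] It commutes with field extension and with specialization along discrete valuation rings. In particular, the function $s\mapsto P(s)$ is determined by its value at the generic point.
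\item[(b)] It is constant on $\P^1(F)$ for every morphism $\P^1_F\to S$.
\item[(c)] For a morphism $j\colon T\to S$ with $T$ regular and integral, there is a rational map $j^*P\colon T\dashrightarrow\XX$ with $(j^*P)(\tau)=P(j(\tau))$ for all $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hironaka's theorem, a sequence of blowups $S'\to S$ in regular centers turns $P$ into a morphism. The fibers of each blowup are projective spaces. So $s$ lifts to $S'(F)$, and any two lifts are rationally equivalent in the fiber over $s$, by induction on the number of blowups \cite[Prop.~1.8]{CTP}. Let $P(s)$ be the class of the image of a lift.

For (a) and (b), lift the generic point of the discrete valuation ring or of $\P^1_F$, and use properness. A regular system of parameters connects any point of $S$ to the generic point by a chain of discrete valuation rings. This gives the last assertion of (a), and shows that the choice of $S'$ is irrelevant. For (c), lift the generic point of $T$ to $S'$ and map it to $\XX$. Both sides of the required equality satisfy (a), and they agree at the generic point.
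\end{proof}

We call $j^*P$ a \emph{pullback} of $P$. If $j$ is only a rational map, we pull back to its domain. The result is still a rational map on $T$, so it has values at all points of $T$. On a singular scheme we use only values at regular points.

\begin{lemma}\label{lNode}
Let $S$ be an integral $F[[t]]$-scheme and $P\colon S\dashrightarrow\XX$ a rational map. Let $w$ be an $F$-point of the special fiber with completed local ring
\[
F[[u,v,y_1,\dots,y_n,t]]/(uv-g(y,t)),\qquad g\ne0,\quad g(0,0)=0.
\]
Let $a,b\in S(F((s)))$ be the points $(u,v,y,t)=(s,0,0,0)$ and $(0,s,0,0)$. Then $\spe P(a)=\spe P(b)$. This class also equals $\spe P(x)$ for every section $x\in S(F[[t]])$ through $w$ whose generic point lies in the regular locus.
\end{lemma}

\begin{proof}
Choose $y(t)\in(tF[[t]])^n$ with $g(y(t),t)\ne0$. The surface $\{y=y(t)\}$ is isomorphic to $\Spec F[[u,v,t]]/(uv-t^r)$ for some $r\ge1$. Let $T$ be its minimal resolution. The fiber of $T$ over the origin is an $F$-point, or a chain of copies of $\P^1_F$ meeting in $F$-points. Pull $P$ back to $T$. By Lemma \ref{lValues}(b), the pullback has the same value at all $F$-points of this fiber. By Lemma \ref{lValues}(a), this value is both $\spe P(a)$ and $\spe P(b)$.

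Now let $x=(u(t),v(t),y(t))$. If $u(t)v(t)\ne0$, then $x$ lies on the surface defined by this $y(t)$, and the same argument applies to it. If, say, $v(t)=0$, then $x$ and $a$ lie on the regular surface $\{v=0,\ y=y(t)\}=\Spec F[[u,t]]$. Both specializations then equal the value of the pullback at the origin.
\end{proof}

\end{document}
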